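\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{Marton's Inner Bound Is Suboptimal for Peak-Limited Gaussian\\
and Binary-Output Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marton's inner bound is the capacity region of the multi-antenna Gaussian broadcast channel under an average power constraint. We show that this fails under a peak constraint. For a two-antenna channel without fading, we find the exact low-SNR slope of Marton's sum rate and give a code with a larger slope. The same proof applies to an unconstrained discrete channel with four inputs and two binary outputs. In both cases, every fixed-letter extension of the bound loses a constant factor as the SNR tends to zero. The earlier counterexample of Huang, Liu and Liu was found by computer, and its explicit unconstrained form has $3\cdot2^{2{,}000{,}000}$ inputs. The proofs here can be checked by hand. We also show that Marton's bound can fail when all optimizers of the associated dual functional are Markov, and we determine all alphabet sizes for which the \emph{Markovity Conjecture} holds.
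\end{abstract}

\section{Introduction}

Let $T$ be a two-receiver memoryless broadcast channel \cite{cover} with input $X$ and outputs $Y,Z$, and let $C(T)$ be its private-message sum capacity. The largest sum rate in Marton's inner bound \cite{marton} is
\begin{equation}
M(T)=\sup\Bigl\{\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W)\Bigr\},
\label{eq:marton}
\end{equation}
where the supremum is over $(W,U,V)-X-(Y,Z)$. Coding over blocks of $k$ letters achieves $M_k(T)=M(T^{\otimes k})/k$, so $M\le M_k\le C$. The bound is studied through the dual functional
\begin{equation}
\begin{aligned}
G_\alpha(p;c)&=-\alpha H(Y)-(1-\alpha)H(Z)+I(U;Y)+I(V;Z)-I(U;V)+\E[c_X],\\
F_\alpha(T;c)&=\max_{p(u,v,x)}G_\alpha(p;c).
\end{aligned}
\label{eq:dual}
\end{equation}

Gohari, Liu and Nair \cite{gln} stated two conjectures about \eqref{eq:dual}. The \emph{Additivity Conjecture} says that $F_\alpha$ is additive over products of channels when the potentials $c$ are added. It would imply $M=C$. The \emph{Markovity Conjecture} says that some maximizer satisfies $U-X-V$.

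Liu and Huang \cite{lh} disproved Markovity with two channels whose three alphabets are ternary. Starting from non-Markov maximizers, Huang, Liu and Liu \cite{hll} then disproved additivity and showed that $M<C$ for some channel. Their base channel is ternary, has a prescribed input distribution, and has a two-letter gain of about $3\times10^{-6}$ nats. The explicit unconstrained channel built from it has $3\cdot 2^{2{,}000{,}000}$ inputs. Both papers use computer search and interval arithmetic.

These results leave open whether Marton's bound fails on standard channel models, or on small alphabets without an input constraint. The main standard model is the multi-antenna Gaussian channel. There the bound, in the form of dirty paper coding, is optimal under average power constraints, whether total or per antenna \cite{wss,gn}.

We study the same model with a peak constraint. Let $X=(X_1,X_2)$ range over any set $\cX$ with $\{-1,1\}^2\subseteq\cX\subseteq[-1,1]^2$. For a crosstalk coefficient $t\in[0,1]$ and an amplitude $0<\eps\le1/2$, put
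\[
A=X_1+tX_2,\qquad B=X_2+tX_1 .
\]
The \emph{Gaussian channel} is
\begin{equation}
Y=\eps A+N_1,\qquad Z=\eps B+N_2,\qquad N_1,N_2\sim\mathcal N(0,1).
\label{eq:gauss}
\end{equation}
The \emph{binary-output channel} has $\cX=\{-1,1\}^2$, $\cY=\cZ=\{-1,1\}$, and
\begin{equation}
W_Y(y|x)=\frac{1+\eps y(x_1+tx_2)}2,\qquad W_Z(z|x)=\frac{1+\eps z(x_2+tx_1)}2 .
\label{eq:binary}
\end{equation}
Define
\[
t_*=\sqrt{\sqrt{10}-3}=0.4028\ldots,\qquad t_0=\sqrt2-1=0.4142\ldots
\]

\begin{theorem}
\label{thm:main}
Let $T$ be the Gaussian channel \eqref{eq:gauss} or the binary-output channel \eqref{eq:binary}.
\begin{enumerate}[label=(\roman*)]
\item For every $t\in(t_*,t_0]$ there is $g(t)>0$ such that, for every $k$,
\[
C(T)\ge(1+g(t))\,M_k(T)\quad\text{for all sufficiently small }\eps .
\]
\item If $t=t_0$ and $k\eps^2\le10^{-7}$, then $C(T)\ge1.001\,M_k(T)$.
\end{enumerate}
\end{theorem}

Duplicating input symbols and splitting output symbols changes neither $C$ nor $M$. Hence Marton's bound is suboptimal, with no input constraint, for some channel on every triple of alphabets with $|\cX|\ge4$ and $|\cY|,|\cZ|\ge2$.

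The mechanism is as follows. Because of the crosstalk, a correlation $\delta$ between the two users' signals raises the sum rate by about $2t\delta\eps^2$ per letter. It costs about $\delta^2/2$ in $I(U;V)$, so a single letter can afford only $\delta=O(\eps^2)$. If one correlated pair is repeated over about $\eps^{-2}$ letters, the cost is paid only once. Repetition wastes some information, but a common message carried by sign changes recovers half of the waste. The balance is positive for $t>t_*$.

Two further results concern the conjectures themselves. Theorem~\ref{thm:markov} shows that two letters already beat one on \eqref{eq:binary}, although every maximizer of the relevant dual functional is Markov. Theorem~\ref{thm:ternary} disproves both conjectures on a channel with three inputs and binary outputs, which settles the Markovity Conjecture for all alphabet sizes. All logarithms are natural.

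\section{Marton's Bound at Low SNR}
\label{sec:tools}

This section determines the low-SNR slope of $M_k$ for both channels. The code that beats it is described in Section~\ref{sec:first}, which can be read first.

For a reference output law $Q$, define
\begin{equation}
G^Q(p)=\E D(P_{Y|U}\Vert Q)+\E D(P_{Z|V}\Vert Q)-\tfrac12D(P_Y\Vert Q)-\tfrac12D(P_Z\Vert Q)-I(U;V).
\label{eq:GQ}
\end{equation}
For finite alphabets and $Q$ of full support, this is $G_{1/2}(p;c)$ with $c_x=-\frac12\E[\log Q(Y)+\log Q(Z)|X=x]$. Bound the minimum in \eqref{eq:marton} by the average, use $I(W;Y)\le\E D(P_{Y|W}\Vert Q)$ and its analogue for $Z$, and condition on $W$. This gives the usual dual bound
\begin{equation}
M(T)\le\sup_pG^Q(p).
\label{eq:weak-duality}
\end{equation}

Write $K_\theta$ for $\mathcal N(\theta,1)$ in the Gaussian case, and for the law on $\{-1,1\}$ with mean $\theta$ in the binary case. For \eqref{eq:gauss} and \eqref{eq:binary} we always take $Q=K_0$, or its product over the letters. In the binary case $D(K_\theta\Vert Q)=J(\theta)$, where
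\[
J(x)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}=\frac{x^2}2+\frac{x^4}{12}+\cdots .
\]

\begin{lemma}[Weak receivers]
\label{lem:weak}
Let $\theta=(\theta_1,\dots,\theta_k)$ be a random vector in $[-h,h]^k$, with $h\le1$. Given $\theta$, let $Y_i\sim K_{\theta_i}$ independently. Then:
\begin{enumerate}[label=(\alph*)]
\item $\frac12\Vert\E\theta\Vert^2\le D(P_{Y^k}\Vert Q^{\otimes k})\le\frac12\Vert\E\theta\Vert^2+2k^2h^4$;
\item for $k=1$, $|I(\theta;Y)-\frac12\Var\theta|\le2h^4$;
\item the values of $I(\theta;Y^k)$ for Gaussian and binary receivers differ by at most $4kh^4$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:weak} is proved in Appendix~\ref{app:weak}. It is a quantitative form of the familiar quadratic approximation for very noisy channels; see, for example, \cite{bz}. It reduces \eqref{eq:GQ} to the quadratic functional
\[
\Gamma_t=\Var\E[A|U]+\Var\E[B|V]+\tfrac12(\E A)^2+\tfrac12(\E B)^2 .
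\]
The next lemma maximizes $\Gamma_t$ with no restriction on the auxiliary alphabets. Put
\[
\Lambda(t)=\max\Bigl\{1,\frac{(1+t)^2}2\Bigr\},
\]
so that $\Lambda(t)=1$ exactly when $t\le t_0$.

\begin{lemma}[Quadratic extremal inequality]
\label{lem:key}
For every $t\in[0,1]$ and every law of $(U,V,X)$ with $X\in[-1,1]^2$,
\[
\Gamma_t\le2\Lambda(t)+17\sqrt{I(U;V)}.
\]
\end{lemma}

The proof, in Appendix~\ref{app:key}, linearizes $\Gamma_t$ and reduces the problem to monotone maps on a $2\times2$ grid. It takes the place of the numerical certificates in \cite{lh,hll}. Together, the two lemmas give the slope.

\begin{theorem}[Low-SNR slope of Marton's bound]
\label{thm:slope}
For both channels, all $t\in[0,1]$, all $0<\eps\le1/2$ and all $k\ge1$,
\[
\bigl|M_k(T)-\Lambda(t)\eps^2\bigr|\le128\,k\eps^4 .
\]
\end{theorem}

Theorem~\ref{thm:slope} is proved in Appendix~\ref{app:slope}. The two terms in $\Lambda$ correspond to giving each user one antenna and to giving one user both. The theorem also shows that a block must have at least of order $\eps^{-2}$ letters to improve the slope.

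\section{Counterexamples}

\subsection{The Gaussian and binary-output channels}
\label{sec:first}

Let $U,V$ be uniform signs with $\E[UV]=\delta\in[0,1)$. Let $W=(W_1,\dots,W_n)$ consist of independent uniform signs, independent of $(U,V)$. On $n$ uses of the channel, send
\begin{equation}
(X_{1i},X_{2i})=W_i\cdot(U,V),\qquad i=1,\dots,n.
\label{eq:code}
\end{equation}
Placing a symmetry of the channel in $W$ is a standard device; see \cite{nair10}. For $S>0$, put $\sigma^2=1+t^2+2t\delta$ and $r=S\sigma^2/(1+S\sigma^2)$, and define
\begin{equation}
\rho(S,\delta)=\frac{S\sigma^2}2+\frac12\log(1+S\sigma^2)-\log\bigl(1+St^2(1-\delta^2)\bigr)-J(\delta)-\frac{r^4}6-\frac{3.3\,r^6}{1-r^2}.
\label{eq:rho}
\end{equation}

\begin{lemma}[Correlated repetition]
\label{lem:code}
If $n\eps^2=S$, then for both channels the law \eqref{eq:code} gives
\[
M(T^{\otimes n})\ge\rho(S,\delta)-224\,n\eps^4 .
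\]
\end{lemma}

Lemma~\ref{lem:code} is proved in Appendix~\ref{app:code}. We now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $S$ and $\delta$ with $\rho(S,\delta)>0$. Given $\eps$, let $n=\lceil S/\eps^2\rceil$ and $\eps'=\sqrt{S/n}$. Then $\eps^2(1-\eps^2/S)\le\eps'^2\le\eps^2$. Each receiver can degrade its output from amplitude $\eps$ to amplitude $\eps'$. Lemma~\ref{lem:code} at amplitude $\eps'$ therefore gives
\begin{equation}
\frac{C(T)}{\eps^2}\ge\frac{\rho(S,\delta)}S\Bigl(1-\frac{\eps^2}S\Bigr)-224\,\eps^2 .
\label{eq:C-lower}
\end{equation}

For (i), take $\delta=2tS$ and let $S\to0$. Then
\begin{align*}
\rho(S,2tS)&=S+2t\delta S-\frac{\delta^2}2-\frac{(1+t^2)^2}4S^2+\frac{t^4}2S^2+O(S^3)\\
&=S+\frac{t^4+6t^2-1}4\,S^2+O(S^3).
\end{align*}
The coefficient of $S^2$ is positive exactly when $t>t_*$. For such $t$, a small fixed $S$ in \eqref{eq:C-lower} gives $\liminf_{\eps\to0}C(T)/\eps^2>1$. For $t\le t_0$, Theorem~\ref{thm:slope} gives $M_k(T)/\eps^2\to1$ for every $k$. This proves (i).

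For (ii), take $t=t_0$, $S=1/8$ and $\delta=1/10$. Appendix~\ref{app:numbers} shows that $\rho/S\ge1.001056$. If $k\eps^2\le10^{-7}$, then \eqref{eq:C-lower} and Theorem~\ref{thm:slope} give
\[
C(T)\ge1.001032\,\eps^2,\qquad M_k(T)\le1.000013\,\eps^2 .
\]
The ratio of these bounds exceeds $1.001$.
\end{proof}

\subsection{A two-letter gain with Markov optimizers}

The counterexample of \cite{hll} grew out of a failure of Markovity. The next theorem shows that no such failure is needed. For the channel \eqref{eq:binary}, the functional \eqref{eq:GQ} equals $G_{1/2}(p;0)+\log2$.

\begin{theorem}
\label{thm:markov}
Let $T$ be the binary-output channel with fixed $t\in(t_*,t_0)$. For all sufficiently small $\eps$, every maximizer of $G_{1/2}(\,\cdot\,;0)$ with finite auxiliaries has the rectangular form $X=(f_1(U),f_2(V))$ and satisfies $U-X-V$. Nevertheless, as $\eps\to0$, both
\[
M(T^{\otimes2})-2M(T)\qquad\text{and}\qquad F_{1/2}(T^{\otimes2};0)-2F_{1/2}(T;0)
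\]
are at least $\bigl(\frac12(t^4+6t^2-1)+o(1)\bigr)\eps^4$, which is positive.
\end{theorem}

The proof is in Appendix~\ref{app:markov}. The two-letter law is \eqref{eq:code} with $n=2$.

\subsection{Three inputs and binary outputs}

If a potential $c$ is allowed, one input symbol can be removed. For small $\vartheta,\eta>0$, put $\tau=1-\vartheta$ and $\Delta=\vartheta^2$. Let $\cX=\{0,1,2\}$ and $\cY=\cZ=\{0,1\}$, and define
\begin{equation}
\begin{aligned}
W_Y(1|x)&=\eta(1+a_x),& a&=(0,\ \Delta,\ -\tau\Delta),\\
W_Z(1|x)&=\eta(1+b_x),& b&=(0,\ -\tau\Delta,\ \Delta).
\end{aligned}
\label{eq:ternary}
\end{equation}

\begin{theorem}
\label{thm:ternary}
There are $\vartheta$, $\eta$, a potential $c$ and an integer $n$ such that, for the channel \eqref{eq:ternary}, no maximizer of $G_{1/2}(\,\cdot\,;c)$ with finite auxiliaries satisfies $U-X-V$, and
\[
F_{1/2}\Bigl(T^{\otimes n};\,\textstyle\sum_ic_{x_i}\Bigr)>nF_{1/2}(T;c).
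\]
Consequently, the Markovity Conjecture for \eqref{eq:dual} holds for all channels on given finite alphabets if and only if $|\cX|\le2$ or $\min\{|\cY|,|\cZ|\}=1$.
\end{theorem}

The proof is in Appendix~\ref{app:ternary}. It uses the nonrectangular map $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$, which up to relabeling is the one found numerically in \cite{lh}.

\section{Concluding Remarks}

Marton's bound fails for a two-antenna Gaussian channel with BPSK or amplitude-limited inputs, and for a channel with a two-bit input and one-bit outputs. The optimality of dirty paper coding under covariance constraints therefore has no counterpart for general input constraints, even if all auxiliary distributions are allowed.

The gain we prove is small, and it is established only at low SNR and for a short interval of $t$. We have not found the capacity of these channels or its low-SNR slope. For unconstrained channels, our results leave only the input sizes $|\cX|=2$ and $|\cX|=3$ undecided. The binary-input case, which includes the binary skew-symmetric channel, remains the main open question.

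\begin{thebibliography}{99}
\bibitem{cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, 1972.
\bibitem{marton} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{gln} A. Gohari, Y. Liu and C. Nair, ``A conjecture regarding the optimizers of Marton's inner bound for the two-receiver broadcast channel,'' in \emph{Proc. IEEE ISIT}, 2025.
\bibitem{lh} Y. Liu and M. Huang, ``Counterexamples to the Markovity conjecture for the two-receiver broadcast channel,'' arXiv:2608.13170, 2026.
\bibitem{hll} M. Huang, Y. Liu and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{wss} H. Weingarten, Y. Steinberg and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
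\bibitem{gn} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{bz} S. Borade and L. Zheng, ``Euclidean information theory,'' in \emph{Proc. Int. Zurich Seminar on Communications}, 2008.
\bibitem{nair10} C. Nair, ``Capacity regions of two new classes of two-receiver broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{wv} Y. Wu and S. Verd\'u, ``The impact of constellation cardinality on Gaussian channel capacity,'' in \emph{Proc. Allerton Conference}, 2010.
\bibitem{as} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.
\bibitem{gea} A. Gohari, A. El Gamal and V. Anantharam, ``On Marton's inner bound for the general broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
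\bibitem{agn} V. Anantharam, A. Gohari and C. Nair, ``On the evaluation of Marton's inner bound for two-receiver broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:weak}}
\label{app:weak}

\begin{proof}
First let $k=1$ and $\mu=\E\theta$. In the binary case $D(P_Y\Vert Q)=J(\mu)$, and $\mu^2/2\le J(\mu)\le\mu^2/2+\mu^4/5$. In the Gaussian case $D(P_Y\Vert Q)=\mu^2/2+D(P_Y\Vert K_\mu)$. If $\theta'$ is an independent copy of $\theta$, then
\[
D(P_Y\Vert K_\mu)\le\log\bigl(1+\chi^2(P_Y\Vert K_\mu)\bigr)=\log\E e^{(\theta-\mu)(\theta'-\mu)}\le2h^4 .
\]
The last step uses Hoeffding's lemma $\E e^{z(\theta-\mu)}\le e^{z^2h^2/2}$ with $|z|\le2h$. This proves (a) for $k=1$. Part (b) follows from $I(\theta;Y)=\E D(K_\theta\Vert Q)-D(P_Y\Vert Q)$.

For general $k$, the chain rule and the case $k=1$ give
\[
0\le D(P_{Y^k}\Vert Q^{\otimes k})-\frac12\sum_i\Bigl((\E\theta_i)^2+\Var\E[\theta_i|Y^{i-1}]\Bigr)\le2kh^4 .
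\]
Pinsker's inequality and $D(K_\theta\Vert Q)\le h^2$ give
\[
\Var\E[\theta_i|Y^{i-1}]\le2h^2I(\theta_i;Y^{i-1})\le2(i-1)h^4 .
\]
Since $k(k-1)/2+2k\le2k^2$, part (a) follows.

For (c), change the receiver type one letter at a time. If $O$ denotes the outputs of all letters other than $i$, then $I(\theta;O,Y_i)=I(\theta;O)+I(\theta_i;Y_i|O)$. By (b), the last term is within $2h^4$ of $\frac12\E\Var(\theta_i|O)$ for either type. Each change therefore has an effect of at most $4h^4$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}
\label{app:key}

\begin{proof}
We start with an identity. Let $U,V$ be independent, and write $f_\perp=f-\E[f|U]-\E[f|V]+\E f$ for a bounded random variable $f$. The four components $\E f$, $\E[f|U]-\E f$, $\E[f|V]-\E f$ and $f_\perp$ are orthogonal. Hence, if $A=\beta s+\omega d$ and $B=\beta s-\omega d$ for constants $\beta,\omega$, then
\begin{multline}
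\Var\E[A|U]+\Var\E[B|V]+\tfrac12(\E A)^2+\tfrac12(\E B)^2\\
=\beta^2\,\E[s^2-s_\perp^2]+\omega^2\,\E[d^2-d_\perp^2]+2\beta\omega\,\E\bigl[d\,(\E[s|U]-\E[s|V])\bigr].
\label{eq:identity}
\end{multline}

\emph{Step 1: monotone maps of two independent bits.}
Let $U,V\in\{0,1\}$ be independent, with means $p,q\in(0,1)$. Let $X_1,X_2\in\{-1,1\}$ be nondecreasing functions of $(U,V)$. We show that $\Gamma_t\le2\Lambda(t)$. Exchanging the two users if necessary, assume $q\ge p$.

Put $s=(X_1+X_2)/2$ and $d=(X_1-X_2)/2$. Then $s$ is nondecreasing, and in each cell one of $s,d$ is zero while the other is $\pm1$. Identity \eqref{eq:identity} applies with $\beta=1+t$ and $\omega=1-t$. Let $\Theta=\E[s|U]-\E[s|V]$. We claim that
\begin{equation}
\E[d\Theta]\le\E d^2+\min\{\E s_\perp^2,\E d_\perp^2\}.
\label{eq:claim}
\end{equation}

In a cell $(u,v)$ with $d\ne0$ we have $s(u,v)=0$, so
\[
\Theta=P(V\ne v)\,s(u,1-v)-P(U\ne u)\,s(1-u,v).
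\]
At $(0,0)$ and $(1,1)$, monotonicity prevents these two values of $s$ from having opposite signs, so $|\Theta|\le1$. At $(0,1)$ we have $|\Theta|\le1-(q-p)$. At $(1,0)$ we have $\Theta\ge0$, and $d\Theta>1$ is possible only if
\[
d(1,0)=1,\qquad s(1,1)=1,\qquad s(0,0)=-1 .
\]
If these equalities do not all hold, then $d\Theta\le d^2$ everywhere and \eqref{eq:claim} follows. If they hold, the cell $(1,0)$ contributes $p(1-q)(q-p)$ to $\E[d\Theta-d^2]$, and there are two cases.
\begin{itemize}
\item If $d(0,1)\ne0$, the cell $(0,1)$ contributes at most $-(1-p)q(q-p)$. This cancels the excess, because $(1-p)q\ge p(1-q)$.
\item If $d(0,1)=0$, the alternating sum $f(0,0)-f(0,1)-f(1,0)+f(1,1)$ is $\pm1$ for both $f=s$ and $f=d$. Thus $\E s_\perp^2=\E d_\perp^2=p(1-p)q(1-q)$. This covers the excess, because $q-p\le q(1-p)$.
\end{itemize}
This proves \eqref{eq:claim}. Substituting it in \eqref{eq:identity} and using $2\beta\omega\le\beta^2+\omega^2$ gives
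\[
\Gamma_t\le(1+t)^2\,\E s^2+\bigl(4-(1+t)^2\bigr)\E d^2 .
\]
Since $\E s^2+\E d^2=1$, we get $\Gamma_t\le(1+t)^2$ for $t\ge t_0$. For a fixed law, $\Gamma_t$ is convex in $t$. Its values at $t=0$ and $t=t_0$ are at most $2$, so $\Gamma_t\le2$ on $[0,t_0]$.

\emph{Step 2: linearization.}
Completing squares shows that, for any law,
\begin{equation}
\Gamma_t=\max_{\phi(U),\psi(V)}\Bigl\{2\E[\phi A+\psi B]-\E\phi^2-\E\psi^2-(\E\phi)^2-(\E\psi)^2\Bigr\}.
\label{eq:linear}
\end{equation}
The maximum is attained at $\phi=\E[A|U]-\frac12\E A$ and $\psi=\E[B|V]-\frac12\E B$. Also,
\[
\phi A+\psi B=X_1(\phi+t\psi)+X_2(\psi+t\phi)\le L(\phi,\psi):=|\phi+t\psi|+|\psi+t\phi| .
\]
We claim that all independent bounded real random variables $\phi,\psi$ satisfy
\begin{equation}
2\E L(\phi,\psi)-\E\phi^2-\E\psi^2-(\E\phi)^2-(\E\psi)^2\le2\Lambda(t).
\label{eq:independent}
\end{equation}
When the two means are fixed, the left side is affine in each of the two laws. Every compactly supported law on $\mathbb R$ is a mixture of laws that have the same mean and at most two atoms. We may therefore assume that $\phi$ and $\psi$ are nondecreasing functions of independent bits $U$ and $V$.

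Take $X_1=\sgn(\phi+t\psi)$ and $X_2=\sgn(\psi+t\phi)$, with $\sgn0=1$. These functions are nondecreasing, and $\phi A+\psi B=L(\phi,\psi)$. Now \eqref{eq:linear} and Step 1 give \eqref{eq:independent}.

\emph{Step 3: dependent auxiliaries.}
For a general law, the optimal functions in \eqref{eq:linear} satisfy $|\phi|,|\psi|\le3$, so $0\le L\le12$. Replace $P_{UV}$ by $P_UP_V$. By Pinsker's inequality, this changes $2\E L$ by at most $24\sqrt{I(U;V)/2}\le17\sqrt{I(U;V)}$. The other terms of \eqref{eq:independent} do not change, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:slope}}
\label{app:slope}

\begin{proof}
Put $h=2\eps$. Fix a law of $(U,V,X^k)$, write $I=I(U;V)$, and let $\Gamma_t^{(i)}$ be the quadratic functional of letter $i$. In \eqref{eq:GQ}, apply the upper bound of Lemma~\ref{lem:weak}(a) to the first two terms and the lower bound to the next two. Then use Lemma~\ref{lem:key}:
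\begin{equation}
G^Q\le\frac{\eps^2}2\sum_{i=1}^k\Gamma_t^{(i)}+64k^2\eps^4-I
\le k\Lambda(t)\eps^2+\frac{17}2k\eps^2\sqrt I-I+64k^2\eps^4 .
\label{eq:upper}
\end{equation}
Maximizing over $I\ge0$ gives $G^Q\le k\Lambda(t)\eps^2+83k^2\eps^4$. The upper bound on $M_k$ follows from \eqref{eq:weak-duality}.

For the lower bound, take $W$ constant and use Lemma~\ref{lem:weak}(b). Independent uniform signs $U=X_1$ and $V=X_2$ give
\[
I(U;Y)=I(X;Y)-I(X;Y|U)\ge\eps^2/2-4h^4,
\]
and likewise for $I(V;Z)$. Hence $M\ge\eps^2-128\eps^4$. Taking $U=X$ uniform on $\{(1,1),(-1,-1)\}$ and $V$ constant gives $M\ge(1+t)^2\eps^2/2-32\eps^4$. Finally, $M_k\ge M$.
\end{proof}

\section{Proof of Lemma \ref{lem:code}}
\label{app:code}

\begin{proof}
Put $h=2\eps$. The law \eqref{eq:code} is symmetric in the two users, and $I(U;V|W)=J(\delta)$. Its value in \eqref{eq:marton} is therefore
\begin{equation}
\begin{aligned}
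R&=I(W;Y^n)+2I(U;Y^n|W)-J(\delta)\\
&=I(X^n;Y^n)+I(X^n;Y^n|W)-2I(X^n;Y^n|U,W)-J(\delta).
\end{aligned}
\label{eq:R}
\end{equation}
Given $(U,V)$, the letters are i.i.d. Lemma~\ref{lem:weak}(b) gives, for either receiver type,
\[
I(X^n;Y^n)\ge I(X^n;Y^n|U,V)\ge S\sigma^2/2-2nh^4 .
\]
By Lemma~\ref{lem:weak}(c), we may evaluate the two conditional terms of \eqref{eq:R} for the Gaussian receiver at a further cost of $12nh^4$. The total error is $14nh^4=224n\eps^4$.

For the Gaussian receiver, a sufficient statistic given $W$ is
\[
n^{-1/2}\sum_iW_iY_i=\sqrt S\,(U+tV)+N,\qquad N\sim\mathcal N(0,1).
\]
Since $\Var(V|U)=1-\delta^2$, the maximum-entropy bound gives
\[
I(X^n;Y^n|U,W)\le\tfrac12\log\bigl(1+St^2(1-\delta^2)\bigr).
\]
Next put $\xi=(U+tV)/\sigma$, and let $P$ be the law of $\sqrt r\,\xi+\sqrt{1-r}\,N$. Then
\[
I(X^n;Y^n|W)=\tfrac12\log(1+S\sigma^2)-D\bigl(P\Vert\mathcal N(0,1)\bigr).
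\]

We bound the last divergence by a Hermite expansion, as in \cite{wv}. The density of $P$ with respect to $\mathcal N(0,1)$ is bounded, and the mean of the Hermite polynomial $\mathrm{He}_j$ under $P$ is $r^{j/2}\E\mathrm{He}_j(\xi)$. Parseval's identity gives
\[
D\bigl(P\Vert\mathcal N(0,1)\bigr)\le\chi^2\bigl(P\Vert\mathcal N(0,1)\bigr)=\sum_{j\ge1}r^j\,\frac{(\E\mathrm{He}_j(\xi))^2}{j!}.
\]
The variable $\xi$ is symmetric, has unit variance, and satisfies $\xi^2\le2$. So the odd terms and the term $j=2$ vanish. Since $1\le\E\xi^4\le2$, the term $j=4$ is $r^4(\E\xi^4-3)^2/24\le r^4/6$. Cram\'er's inequality $|\mathrm{He}_j(x)|\le1.09\sqrt{j!}\,e^{x^2/4}$ \cite[22.14.17]{as} bounds each later term by $3.3r^j$. The divergence is thus at most $r^4/6+3.3r^6/(1-r^2)$. Substituting these bounds in \eqref{eq:R} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:markov}}
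\label{app:markov}

\begin{proof}
Let $p$ maximize $G^Q$, and let $F$ be the maximum. Delete labels of zero probability. Write $\bar a(u)=\E[A|U=u]$ and $\bar b(v)=\E[B|V=v]$. All limits are as $\eps\to0$ and are uniform over maximizers.

\emph{Step 1: the limiting law.}
We have $F\ge M(T)\ge\eps^2-128\eps^4$. By \eqref{eq:upper}, this forces $I(U;V)=O(\eps^4)$ and $\Gamma_t\ge2-O(\eps^2)$. For the same law, Lemma~\ref{lem:key} gives $\Gamma_{t_0}\le2+O(\eps^2)$. Since $t<t_0$, convexity in $t$ gives $\Gamma_0\ge2-O(\eps^2)$. Now
\[
\Gamma_0=\E(\E[X_1|U])^2+\E(\E[X_2|V])^2-\tfrac12(\E X_1)^2-\tfrac12(\E X_2)^2 .
\]
Hence $\E X_1,\E X_2\to0$, while $X_1-\E[X_1|U]$ and $X_2-\E[X_2|V]$ tend to zero in $L^2$. Because $I(U;V)\to0$, it follows that $\E[X_2|U]$ and $\E[X_1|V]$ tend to zero in $L^1$. So the laws of $\bar a(U)$ and $\bar b(V)$ converge to the uniform law on $\{-1,1\}$.

\emph{Step 2: the map is rectangular.}
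We use the first-order conditions, as in \cite{gea}. The derivative of $G^Q$ in the direction from $p$ to the point mass at $(u,v,x)$ is
\[
\E\biggl[\log\frac{p(Y|u)\,p(Z|v)}{\sqrt{p(Y)Q(Y)\,p(Z)Q(Z)}}\,\bigg|\,X=x\biggr]-\log\frac{p(u,v)}{p(u)p(v)}-F .
\]
It is nonpositive everywhere and zero on the support of $p$. In particular, every $p(u,v)$ is positive. The expectation equals
\[
\eps^2\Bigl(\bar a(u)A+\bar b(v)B-\tfrac12\bar a(u)^2-\tfrac12\bar b(v)^2+o(1)\Bigr).
\]
Therefore each input used in the cell $(u,v)$ maximizes $\bar a(u)A+\bar b(v)B$ up to $o(1)$. Moreover, with $L$ as in Appendix~\ref{app:key},
\[
\frac{p(u,v)}{p(u)p(v)}=1+\eps^2\Bigl(L(\bar a(u),\bar b(v))-\tfrac12\bar a(u)^2-\tfrac12\bar b(v)^2-1+o(1)\Bigr).
\]
Average this over $p(v)$. The left side becomes $1$. Using Step 1 and $t|\bar a(u)|\le t(1+t)<1$, we obtain
\[
\max\{|\bar a(u)|,t\}-\tfrac12\bar a(u)^2=\tfrac12+o(1)\quad\text{uniformly in }u .
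\]
Since $t<1/2$, this forces $|\bar a(u)|\to1$ uniformly. In the same way, $|\bar b(v)|\to1$ uniformly. The expression $\bar aA+\bar bB=X_1(\bar a+t\bar b)+X_2(\bar b+t\bar a)$ then has a unique maximizer, with a gap bounded away from zero. Thus $X=(\sgn\bar a(U),\sgn\bar b(V))$.

As in \cite{gln,lh}, replace $p(u,v|x)$ by $p(u|x)p(v|x)$. This keeps the rectangular map and increases $G^Q$ by $I(U;V|X)$. Maximality therefore gives $U-X-V$.

\emph{Step 3: the one-letter value.}
We merge labels as in \cite[Lemma~1]{lh}. Replacing $U$ by $X_1$ changes $G^Q$ by $I(U;V|X_1)-I(U;Y|X_1)$, which is nonnegative by data processing. The same applies to replacing $V$ by $X_2$. So we may take $U=X_1$ and $V=X_2$.

By Step 1, the means of these two signs tend to zero and their covariance $\delta$ is $O(\eps^2)$. Near this limit, $\Gamma_t$ is a smooth function of the means and $\delta$. It is at most $2$ when $\delta=0$, by Lemma~\ref{lem:key}, and it equals $2(1+t\delta)^2$ when the means vanish. Hence $\Gamma_t\le2+4t\delta+o(\eps^2)$. Also $I(U;V)=\delta^2/2+o(\eps^4)$. Expanding $J$ to fourth order gives
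\[
F\le\eps^2+2t\delta\eps^2-\frac{\delta^2}2+\frac{\eps^4}6+o(\eps^4)\le\eps^2+\Bigl(2t^2+\frac16\Bigr)\eps^4+o(\eps^4).
\]

\emph{Step 4: two letters.}
Use \eqref{eq:code} with $n=2$ and $\delta=4t\eps^2$. The pair $(Y_1,Y_2)$ is uniform, so the Marton rate is
\[
R=2\,\E D(P_{Y_1Y_2|U,W}\Vert Q^{\otimes2})-\E D(P_{Y_1Y_2|W}\Vert Q^{\otimes2})-J(\delta).
\]
This is also the value of $G^Q$ for the two-letter law given $W=(1,1)$. The second divergence is $J(\eps^2\sigma^2)$. The first is
\[
2J(\eps(1+t\delta))+I(Y_1;Y_2|U,W)=\eps^2(1+2t\delta)+\frac{\eps^4}6+\frac{t^4\eps^4}2+o(\eps^4).
\]
Thus $R=2\eps^2+\bigl(8t^2+\frac13+t^4-\frac12(1+t^2)^2\bigr)\eps^4+o(\eps^4)$, and
\[
R-2F\ge\tfrac12(t^4+6t^2-1)\eps^4+o(\eps^4).
\]
Since $M(T)\le F$, both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:ternary}}
\label{app:ternary}

\begin{proof}
We choose the small parameters in the order $\vartheta,S,\gamma$, and then take $\eta=S/n$ with $n$ large. Let $\ell(z)=(1+z)\log(1+z)-z$, let $Q$ be Bernoulli$(\eta)$, and write $m=P(X\ne0)$. Choose the potential $c$ so that
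\[
G_{1/2}(p;c)=G^Q(p)-\eta(\ell(\Delta)-\gamma)m .
\]
Put $\bar a(u)=\E[a_X|U=u]$ and $\bar b(v)=\E[b_X|V=v]$. Uniformly over laws, $G_{1/2}(p;c)=\eta\Psi_\gamma-I(U;V)+O(\eta^2)$, where
\[
\Psi_\gamma=\E\ell(\bar a)+\E\ell(\bar b)-\tfrac12\ell(\E a_X)-\tfrac12\ell(\E b_X)-(\ell(\Delta)-\gamma)m .
\]

Two published reductions apply. The maximum in \eqref{eq:dual} is attained with $|\cU|+|\cV|\le|\cX|+1$ \cite[Theorem~3]{agn}. If some maximizer is Markov, then there is a Markov maximizer with $|\cU|,|\cV|\le|\cX|$ \cite[Theorem~1]{lh}.

As $\eta\to0$, maximizers have $I(U;V)\to0$. Every limit point of maximizers on these bounded alphabets therefore maximizes $\Psi_\gamma$ among all finite laws with independent $U,V$. Moreover, $F_{1/2}(T;c)/\eta$ tends to this maximum, which we call $\Psi^*$. A limit of Markov laws is Markov. For the first claim, it thus suffices to show that no maximizer of $\Psi_\gamma$ is Markov. In Steps 1--3, $U$ and $V$ are independent.

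\emph{Step 1: maximizers have $m=O(\gamma)$.}
Put $s=\mathbf 1\{X\ne0\}$, $d=\mathbf 1\{X=1\}-\mathbf 1\{X=2\}$, $\beta=\vartheta/2$ and $\omega=1-\beta$. Then $a_X=\Delta(\beta s+\omega d)$ and $b_X=\Delta(\beta s-\omega d)$. Write $s_U=\E[s|U]$ and $s_V=\E[s|V]$, and define
\[
N=m-\E[d(s_U-s_V)]=\E\bigl[\mathbf 1\{X=1\}(1-s_U+s_V)+\mathbf 1\{X=2\}(1-s_V+s_U)\bigr].
\]
By Jensen's inequality, $N\ge P(X=1)^2+P(X=2)^2\ge m^2/2$.

Split $\ell(z)=z^2/2+e(z)$, where $|e'(z)|\le z^2$ for $|z|\le\frac12$. By \eqref{eq:identity}, the quadratic part of $\ell$ contributes at most $-\Delta^2\beta\omega N$ to $\Psi_0$. To bound the contribution of $e$, put $\pi_j=P(X=j|U)$, so that $\bar a=\Delta(\pi_1-\tau\pi_2)$. Then
\begin{align*}
|e(\bar a)-\pi_1e(\Delta)|&\le|e(\bar a)-e(\Delta\pi_1)|+|e(\Delta\pi_1)-\pi_1e(\Delta)|\\
&\le\Delta^3\pi_2s_U+3\Delta^3\pi_1(1-\pi_1)\le4\Delta^3\bigl(\pi_1(1-s_U)+\pi_2s_U\bigr).
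\end{align*}
The expectation of this bound and that of its analogue for $V$ add up to $4\Delta^3N$. The two terms involving $\E a_X$ and $\E b_X$ contribute at most $\Delta^3m^3/3\le\Delta^3N$. Hence
\[
\Psi_0\le-(\beta\omega-5\Delta)\Delta^2N .
\]
For small $\vartheta$ we have $\beta\omega>5\Delta$. Since $\Psi_\gamma=\Psi_0+\gamma m$ and $\Psi^*\ge0$, every maximizer has $m=O(\gamma)$.

\emph{Step 2: the map.}
Take a maximizer and delete labels of zero probability. Vary $p(u)$, keeping $p(v)$ and $p(x|u,v)$ fixed. Since $\E|\bar a|$ and $\E|\bar b|$ are $O(m)$, stationarity gives
\[
\ell\bigl(\Delta(\pi_1-\tau\pi_2)\bigr)-\ell(\Delta)(\pi_1+\pi_2)=O(\gamma)\quad\text{for every }u .
\]
The function $\ell$ is strictly convex, and $\ell(-\tau\Delta)<\ell(\Delta)$ for small $\vartheta$. So the left side is negative on the simplex except at $(\pi_1,\pi_2)=(0,0)$ and $(1,0)$. As $\gamma\to0$, every row is therefore close to one of these two points, and $\bar a(u)$ is close to $0$ or to $\Delta$. Let the bit $U'$ indicate the second alternative. Define $V'$ in the same way from $\bar b(v)$. The means $p$ of $U'$ and $q$ of $V'$ are $O(\gamma)$.

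Now vary $p(x|u,v)$. Each input used in a cell must maximize
\[
a_x\log(1+\bar a(u))+b_x\log(1+\bar b(v))-\ell(\Delta)\mathbf 1\{x\ne0\}
\]
up to $O(\gamma)$. We have $0<\Delta\log(1+\Delta)-\ell(\Delta)<\tau\Delta\log(1+\Delta)$ for small $\vartheta$. Hence, for small $\gamma$, the input is $X=f(U',V')$, where
\[
f(0,0)=f(1,1)=0,\qquad f(1,0)=1,\qquad f(0,1)=2 .
\]

\emph{Step 3: all four cells are used.}
Define
\[
\nu=\frac{2(\Delta-\log(1+\Delta))}{\Delta^2}=1-\frac23\vartheta^2+O(\vartheta^4),\qquad
\kappa=\frac{1-\tau^2}2-\tau+\nu,\qquad \kappa'=\frac{1-\tau^2}2+\tau-\nu .
\]
Then $\kappa=2\vartheta+O(\vartheta^2)$ and $\kappa'=\vartheta^2/6+O(\vartheta^4)$ are both positive. Under $f$, the value of $\bar a$ is $\Delta(1-q)$ with probability $p$, and $-\tau\Delta q$ otherwise. The law of $\bar b$ is obtained by exchanging $p$ and $q$. Taylor expansion gives, for $p,q=O(\gamma)$,
\[
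\Psi_\gamma=\gamma(p+q)-\frac{\Delta^2}4\Bigl(\kappa(p+q)^2+\kappa'(p-q)^2\Bigr)+O(\gamma^3).
\]
Thus $\Psi^*=\gamma^2/(\kappa\Delta^2)+O(\gamma^3)$, whereas $pq=0$ gives at most $\gamma^2/((\kappa+\kappa')\Delta^2)+O(\gamma^3)$. So every maximizer has $0<p,q<1$. Given $X=0$, the bits $U'$ and $V'$ are then equal and not constant, so $I(U;V|X)>0$. This proves the first claim.

\emph{Step 4: repetition.}
Let $U,V$ be bits with $P(1,0)=P(0,1)=p$ and $P(1,1)=\theta p^2$, where $\theta=e^{-\nu z}$ and $z=S\Delta^2$. Send $f(U,V)$ on all $n$ letters.

As $n\to\infty$, the number of ones received by $Y$ becomes Poisson with mean $S(1+a_X)$, and likewise for $Z$. The divergences in \eqref{eq:GQ} converge because the likelihood ratios have uniformly bounded moments. In the limit, the likelihood ratios $\lambda_x$ with respect to Poisson$(S)$ satisfy $\E[\lambda_x\lambda_{x'}]=e^{Sa_xa_{x'}}$ under that law. The divergence from input $1$ to input $0$ is $S\ell(\Delta)$, and the reverse divergence is $\nu z/2$. Up to $O(p^3)$, the limiting terms are therefore
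\begin{align*}
\E D(P_{Y|U}\Vert Q)&=pS\ell(\Delta)-\tfrac12\theta\nu zp^2+\tfrac12(e^{\tau^2z}-1)p^2,\\
D(P_Y\Vert Q)&=\tfrac12\bigl(e^z+e^{\tau^2z}+2e^{-\tau z}-4\bigr)p^2,\\
I(U;V)&=(\theta\log\theta-\theta+1)p^2,
\end{align*}
with the same values for the second receiver. Including the potential, the $n$-letter functional tends to $S(2\gamma p-\kappa_z\Delta^2p^2)+O(p^3)$, where
\[
\kappa_z=\frac{\frac12(e^z-e^{\tau^2z})+e^{-\tau z}-e^{-\nu z}}z
=\kappa+\frac z2\Bigl(1-\frac{(1-\tau^2)^2}2-\nu^2\Bigr)+O(z^2).
\]
The bracket equals $-\frac23\vartheta^2+O(\vartheta^3)$, which is negative. Fix $S$ so small that $0<\kappa_z<\kappa$, and take $p=\gamma/(\kappa_z\Delta^2)$. For small $\gamma$, the limit $S\gamma^2/(\kappa_z\Delta^2)+O(\gamma^3)$ exceeds $S\Psi^*=\lim_nnF_{1/2}(T;c)$. This proves the second claim.

\emph{Step 5: other alphabet sizes.}
To enlarge the input alphabet, add copies of input $0$ with a smaller potential. No maximizer uses them. To enlarge an output alphabet, split an output symbol at random, independently of the input. This changes $G_{1/2}$ by a linear term, which can be absorbed in $c$. So Markovity fails whenever $|\cX|\ge3$ and $|\cY|,|\cZ|\ge2$.

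If $|\cX|\le2$, the bound $|\cU|+|\cV|\le|\cX|+1$ gives a maximizer with a constant auxiliary. If one output is constant, its auxiliary can be made constant without decreasing $G_\alpha$. In both cases $U-X-V$ holds.
\end{proof}

\section{Numerical values}
\label{app:numbers}

The only numerical calculation in the paper is the evaluation of \eqref{eq:rho} at $t=\sqrt2-1$, $S=1/8$ and $\delta=1/10$. Here $S\sigma^2=0.15680194\ldots$ and $r=0.1355477\ldots$ Table~\ref{tab:rho} rounds each term in the unfavorable direction.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lr}
\toprule
Term of $\rho(S,\delta)$ & Lower bound\\
\midrule
$S\sigma^2/2$ & $0.078400$\\
$\frac12\log(1+S\sigma^2)$ & $0.072829$\\
$-\log(1+St^2(1-\delta^2))$ & $-0.021010$\\
$-J(\delta)$ & $-0.005009$\\
$-r^4/6$ & $-0.000057$\\
$-3.3r^6/(1-r^2)$ & $-0.000021$\\
\midrule
Total & $0.125132$\\
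\bottomrule
\end{tabular}
\caption{The total gives $\rho(S,\delta)/S\ge1.001056$.}
\label{tab:rho}
\end{table}

\end{document}
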